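\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}{\mathop{\rm av}\nolimits}
\newcommand{\cN}{{\cal N}}

\begin{document}

\title{Exact range of validity of classical phase-space propagation
for the second moments of a trapped condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compare the Truncated Wigner Equation (TWE) with the full Wigner
equation for a harmonically trapped condensate, at fixed $\hbar$ and
without any ansatz. At arbitrary coupling, and for a class of
interactions containing the contact, dipolar and $1/r^2$ potentials,
we find all the second-order moments that the TWE propagates exactly.
Apart from conserved angular momenta, they are spanned by $r^2$ and
$\br\cdot\bp$, and these are exact if and only if the trap is
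isotropic and the interaction is homogeneous of degree $-2$. The
short-time error is obtained in closed form. In the dilute limit,
the variational frequencies are the centroids of the TWE spectral
lines, but every shape oscillation that the interaction shifts
acquires a nonzero frequency spread. For contact interactions in an
isotropic 3D trap, the TWE breathing spectrum contains a discrete
line whose shift exceeds the true one by more than $23\%$.
\end{abstract}

\maketitle

The Wigner distribution turns quantum dynamics into a transport
problem in phase space~\cite{WignerMoyal}. For a condensate, dropping
the terms that carry explicit powers of $\hbar$ leaves a Vlasov
equation with quantum initial data, the Truncated Wigner Equation
(TWE). Impens and Gu\'ery-Odelin~\cite{IG} used it to recover the
Thomas-Fermi scaling law~\cite{CastinDum} and the universal breathing
frequency of scale-invariant interactions~\cite{PR}. Closing its
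moment equations with a Gaussian, they also obtained the variational
frequencies of the low-energy modes~\cite{Variational}. They concluded
that these modes are insensitive to the quantum terms, and that
quantum signatures should not be sought in the dilute limit. This
leaves two questions open: whether the known exact cases are the only
ones, and what the TWE itself predicts once the Gaussian closure is
removed. The closest related studies treat the moments of the wave
equation alone~\cite{PTM}, or apply a scaling ansatz to the Vlasov
equation~\cite{DGO,Olivetti}. The simulations of Ref.~\cite{Olivetti}
show an amplitude decay, attributed there in part to phase mixing,
that the ansatz misses. Rigorous derivations of the Vlasov
equation~\cite{Semiclassical} require $\hbar\to0$, whereas a dilute
condensate fills a single quantum cell of phase space. Here we work
at fixed $\hbar$. We answer the first question for all second-order
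moments at any coupling, and the second one in the dilute limit.

We first construct solutions of the two equations on a common time
interval. We then compute the short-time difference between their
second-order moments, and use it to turn the sufficient condition of
Refs.~\cite{IG,PR} into a complete classification. Next we derive the
low-energy spectrum of the TWE at weak coupling. This explains why the
Gaussian closure succeeds, and shows that the quantum terms
nevertheless act at first order in the interaction. The 3D breathing
mode is finally worked out quantitatively.\\

We set $\hbar=m=1$ and work in dimension $d\le3$. The normalized mode
$\phi$, of density $\rho=|\phi|^2$, evolves in the potential
\[
{\cal U}=\tfrac12\,\br\cdot\Omega^2\br+U,\qquad U=g\,V*\rho .
\]
The matrix $\Omega^2\neq0$ is symmetric, with eigenvalues
$\omega_j^2\ge0$, and the coupling $g>0$ includes the atom number.
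The pair potential $V\neq0$ is real and even, of either sign. We
assume that its Fourier transform is a function, $C^1$ for
$\bk\neq0$, with
\begin{equation}
|\hat V|+k\,|\nabla\hat V|\le c\,(1+k^{-\eta}),\qquad 0\le\eta<d .
\label{eq:V}
\end{equation}
Throughout, $c$ denotes various constants. This covers contact
interactions and, in 3D, dipolar, Coulomb and $1/r^2$ interactions.
Indices on potentials denote spatial derivatives, and repeated tensor
indices are summed. The Wigner distribution of $\phi$ obeys
\begin{align}
\partial_tW={}&-p_i\,\partial_{r_i}W+{\cal U}_i\,\partial_{p_i}W
\nonumber\\
&-\tfrac1{24}U_{ijl}\,\partial_{p_i}\partial_{p_j}\partial_{p_l}W
+\dots,
\label{eq:Wigner}
\end{align}
where the dots contain at least five momentum derivatives. The TWE is
the first line, with $\rho=\int W\dd\bp$ computed from its own
solution. Both equations start from the Wigner distribution of the
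same wave function. The symbol $\Delta$ denotes the full value of a
quantity minus its TWE value. We call a solution regular if it is
$C^1$ in time with values in the Schwartz space. Regular solutions of
either equation conserve
\[
E=\tfrac12\langle p^2+\br\cdot\Omega^2\br\rangle
+\frac g2\int\rho\,(V*\rho)\,\dd\br .
\]

The existence of solutions needs an argument, because the TWE with
contact interactions is in general ill-posed in Sobolev
spaces~\cite{HKN}. As in Ref.~\cite{JN}, we use analytic data. Let
${\cal G}$ be the set of wave functions equal to a polynomial times a
Gaussian. We show that for $\phi(0)\in{\cal G}$ both equations have a
regular solution for $0\le gt\le\tau_0$, and that $\tau_0>0$ is
independent of $g$ when all $\omega_j>0$.

Write $z=(\br,\bp)$. Let $\Lambda_t$ be the linear flow of the trap,
that is, its $ABCD$ matrix, and let $\bx_t(z)$ be the position
component of $\Lambda_tz$. Define $\xi=\xi_t(\bk)$ by
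$\xi\cdot z=\bk\cdot\bx_t(z)$. Put $F(z,t)=W(\Lambda_tz,t)$ and
$\chi(\zeta,t)=\int Fe^{-i\zeta\cdot z}\dd z$. With $\tau=gt$, both
equations become $\partial_\tau\chi=\cN_{\tau/g}(\chi,\chi)$, where
\begin{equation}
\cN_t(\chi,\chi')=\!\int\!\frac{\dd\bk}{(2\pi)^d}\hat V(\bk)\,
\chi(\xi)\,S(\zeta\wedge\xi)\,\chi'(\zeta-\xi).
\label{eq:N}
\end{equation}
Here $\zeta\wedge\xi=\zeta_r\cdot\xi_p-\zeta_p\cdot\xi_r$. The full
equation has $S(y)=2\sin(y/2)$ and the TWE has $S(y)=y$. On $C^2$
functions we use the norms
\[
\|\chi\|_\lambda=\max_{l\le2}\,\sup_\zeta\,
e^{\lambda|\zeta|}(1+|\zeta|)^{7-l}|\nabla^l\chi(\zeta)| .
\]
In both cases $|S(\zeta\wedge\xi)|\le|\xi||\zeta-\xi|$ and
$|S'|,|S''|\le1$. Each term in the $l$th derivative of the integrand
is therefore bounded by
\[
c\,|\hat V|\,e^{-\lambda|\zeta|}\|\chi\|_\lambda\|\chi'\|_\lambda
(1+|\xi|)^{l-6}(1+|\zeta-\xi|)^{l-6}.
\]
One of $|\xi|$ and $|\zeta-\xi|$ is at least $|\zeta|/2$, which
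produces a factor $(1+|\zeta|)^{l-6}$. The other factor has exponent
at most $-4$. By Eq.~\eqref{eq:V} and $|\xi|\ge ck$, it is integrable
against $|\hat V|$ uniformly in $\zeta$. Only one power of
$1+|\zeta|$ is lost, so for $0<\lambda'<\lambda\le5$
\begin{equation}
\|\cN_t(\chi,\chi')\|_{\lambda'}\le
\frac{c}{\lambda-\lambda'}\,\|\chi\|_\lambda\|\chi'\|_\lambda .
\label{eq:CK}
\end{equation}
The constant is uniform on bounded time intervals, and for all times
if all $\omega_j>0$. Dominated convergence, together with the spare
exponential factor at large $\zeta$, shows that $\cN_t(\chi,\chi')$
depends continuously on $\Lambda_t$ in the norm $\lambda'$.

We apply the abstract Cauchy-Kovalevskaya theorem~\cite{Nishida}. It
concerns an equation $y'=f(\tau,y)$, with $f$ continuous in $\tau$
and, on bounded sets, bounded and Lipschitz from the norm $\lambda$
to the norm $\lambda'$ with constants $c/(\lambda-\lambda')$. For
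data of finite norm $\|\cdot\|_5$, it provides a unique solution
bounded in $\|\cdot\|_4$ on an interval $[0,\tau_0]$ that depends only
on these bounds. Data from ${\cal G}$ qualify. The resulting $U$ has
bounded derivatives of all orders. The linear Liouville and
Schr\"odinger equations in this given potential preserve the Schwartz
class. Their solutions reproduce the ones just constructed, since the
linear phase-space evolution conserves the $L^2$ norm of the
difference. This proves regularity.

We shall also need a stability estimate. Suppose that $\chi$ and
$\chi'$ are bounded in $\|\cdot\|_2$ and satisfy
$\chi-\chi'={\cal E}+\int_0^\tau[\cN(\chi,\chi)-\cN(\chi',\chi')]$.
Iterate this relation, using Eq.~\eqref{eq:CK} with steps $1/n$ in the
$n$th term. That term is at most
$(cn\tau_0)^n\sup\|{\cal E}\|_2/n!$. After decreasing $\tau_0$ we get
\begin{equation}
\sup_\tau\|\chi-\chi'\|_1\le2\sup_\tau\|{\cal E}\|_2 .
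\label{eq:stab}
\end{equation}

We now locate the first quantum signature in the second-order
moments. Let $C$ and $Q$ be symmetric matrices and $B$ any matrix. For
any pair of regular solutions, and at any coupling, we claim that
\begin{align}
\Delta\langle\bp\cdot C\bp\rangle&=-\frac{t^4}{48}X_C+O(t^5),
\nonumber\\
\Delta\langle\br\cdot B\bp\rangle&=-\frac{t^5}{480}Y_B+O(t^6),
\label{eq:short}\\
\Delta\langle\br\cdot Q\br\rangle&=-\frac{t^6}{1440}Y_Q+O(t^7).
\nonumber
\end{align}
The coefficients depend only on the initial density. With
$\Phi_B=\br\cdot B\nabla V$, they are
\begin{align*}
X_B&=\int\rho\,B_{in}U_{ijl}U_{njl}\,\dd\br,\\
Y_B&=2X_B+g\int\rho\,U_{ijl}\,(\Phi_B*\rho)_{ijl}\,\dd\br .
\end{align*}

To prove this we compare the two moment hierarchies, an approach used
for a single particle in Ref.~\cite{BM}. Let
$M_{ij\dots}=\int p_ip_j\cdots W\dd\bp$. Both equations give
\begin{align}
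\partial_t\rho&=-\partial_iM_i,\qquad
\partial_tM_i=-\partial_jM_{ij}-\rho\,{\cal U}_i,\nonumber\\
\partial_tM_{ij}&=-\partial_lM_{ijl}-M_i{\cal U}_j-M_j{\cal U}_i .
\label{eq:hier}
\end{align}
By Eq.~\eqref{eq:Wigner}, the full equation for $M_{ijl}$ has the
extra term $\rho U_{ijl}/4$. All differences are $O(t)$ in the
Schwartz topology. Repeated insertion in Eqs.~\eqref{eq:hier} improves
this to $\Delta M_{ij}=O(t^2)$, $\Delta M_i=O(t^3)$ and
$\Delta\rho=O(t^4)$. The force terms are then of higher order than the
divergences. Writing $T_{ijl}=\rho U_{ijl}$ at $t=0$, we find, up to
one more power of $t$,
\begin{align*}
\Delta M_{ijl}&=\frac t4T_{ijl},&
\Delta M_{ij}&=-\frac{t^2}{8}\partial_lT_{ijl},\\
\Delta M_i&=\frac{t^3}{24}\partial_j\partial_lT_{ijl},&
\Delta\rho&=-\frac{t^4}{96}\partial_i\partial_j\partial_lT_{ijl}.
\end{align*}
Both dynamics also satisfy
\begin{align}
\partial_t\langle\bp\cdot C\bp\rangle
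&=-2\int M_iC_{in}{\cal U}_n\,\dd\br,\nonumber\\
\partial_t\langle\br\cdot B\bp\rangle
&=\langle\bp\cdot B\bp-\br\cdot B\Omega^2\br\rangle
-\frac g2\int\!\rho\,(\Phi_B*\rho)\,\dd\br,\nonumber\\
\partial_t\langle\br\cdot Q\br\rangle&=2\langle\br\cdot Q\bp\rangle .
\label{eq:virial}
\end{align}
We take differences in these three equations in turn and integrate by
parts. The trap drops out because its third derivatives vanish, and
Eqs.~\eqref{eq:short} follow.

If $V$ is homogeneous of degree $-\alpha$, the last of
Eqs.~\eqref{eq:short} reads, in ordinary units,
\begin{equation}
\Delta\langle r^2\rangle=\frac{(\alpha-2)\hbar^2t^6}{1440\,m^4}
\int\rho\,U_{ijl}U_{ijl}\,\dd\br+O(t^7).
\label{eq:t6}
\end{equation}
A contact potential has $\alpha=d$, and the integral is then strictly
positive because $\rho$ is not a polynomial. Whatever the state and
the coupling, the TWE thus initially underestimates the size of the
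cloud in 3D and overestimates it in 1D.\\

We come to the classification. Call an observable exact if
$\Delta\langle O\rangle$ vanishes near $t=0$ for every
$\phi(0)\in{\cal G}$. Linear observables are always exact, since the
center of mass decouples. It therefore suffices to consider
\[
O=\br\cdot Q\br+\br\cdot B\bp+\bp\cdot C\bp .
\]
By a conserved angular momentum we mean $\br\cdot R\bp$, where the
antisymmetric matrix $R$ generates rotations leaving both the trap and
$V$ invariant. We prove the following statement. \emph{If the trap is
isotropic and $V$ is homogeneous of degree $-2$, the exact observables
$O$ are the linear combinations of $r^2$, $\br\cdot\bp$ and the
conserved angular momenta. In every other case, only the conserved
angular momenta are exact.}

Sufficiency is the known virial argument~\cite{PR,IG}. For
$\Omega^2=\omega^2$ and $\br\cdot\nabla V=-2V$,
Eqs.~\eqref{eq:virial} close in both dynamics into
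$\partial_t\langle r^2\rangle=2\langle\br\cdot\bp\rangle$ and
$\partial_t\langle\br\cdot\bp\rangle=2E-2\omega^2\langle r^2\rangle$.
They also show that conserved angular momenta are constant.

For necessity, note that $X_C$ and $Y_B$ are cubic in $\rho$. Each has
the form $\Theta(\rho,\rho,\rho)$, with $\Theta$ a symmetric trilinear
form that is continuous on the Schwartz space. Suppose that such a
cubic form vanishes on ${\cal G}$. By homogeneity it vanishes at
$\rho=G(1+\epsilon f)^2$, where $G=e^{-r^2}$ and $f$ is any real
polynomial. The orders $\epsilon$, $\epsilon^2$ and $\epsilon^3$, with
polarization after each step, give successively
\[
\Theta(G,G,Gf)=\Theta(G,Gf,Gf)=\Theta(Gf,Gf,Gf)=0 .
\]
The functions $Gf$ are dense, so $\Theta=0$, and its Fourier symbol
vanishes. For $Y_B$ this means
\begin{multline}
\sum_{i<j}(\bk_i\cdot\bk_j)^2\Big[4(\bk_i\cdot B^s\bk_j)
\hat V^{(i)}\hat V^{(j)}\\
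+(\bk_i\cdot\bk_j)\big(\hat V^{(i)}\hat\Phi_B^{(j)}
+\hat V^{(j)}\hat\Phi_B^{(i)}\big)\Big]=0
\label{eq:triad}
\end{multline}
for all nonzero vectors with $\bk_1+\bk_2+\bk_3=0$. Here $B^s$ is the
symmetric part of $B$, and the superscript $(i)$ means evaluation at
$\bk_i$. For $X_C$ the same relation holds with $C$ in place of $B^s$
and without the terms in $\hat\Phi_B$.

Let $O$ be exact. The order $t^4$ of Eqs.~\eqref{eq:short} gives
$X_C=0$. As $\bk_3\to0$, the terms of Eq.~\eqref{eq:triad} with $j=3$
are $O(k_3^{3-\eta})$ and disappear. Hence
$(\bk\cdot C\bk)\hat V^2=0$. Since $\hat V\ne0$ on an open set, $C=0$.

The order $t^5$ now gives $Y_B=0$. The same limit yields
$\hat V(\hat\Phi_B+2q\hat V)=0$, where $q(\bk)=\bk\cdot B\bk/k^2$.
The function $\hat\Phi_B$ is continuous for $\bk\ne0$, and it vanishes
on any open set where $\hat V$ does. Thus $\hat\Phi_B=-2q\hat V$ for
all $\bk\neq0$. For $d\ge2$, insert this in Eq.~\eqref{eq:triad} and
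choose $\bk_1\perp\bk_2$. With $q_i=q(\bk_i)$ and
$b=\bk_1\cdot B^s\bk_2/(k_1k_2)$, one has
\[
q_3=\frac{k_1^2q_1+k_2^2q_2+2k_1k_2b}{k_1^2+k_2^2}.
\]
After removal of a nonzero factor, Eq.~\eqref{eq:triad} becomes
\begin{multline*}
\hat V^{(3)}\Big\{k_1^3\hat V^{(1)}\big[k_1(q_2-q_1)-2k_2b\big]\\
+k_2^3\hat V^{(2)}\big[k_2(q_1-q_2)-2k_1b\big]\Big\}=0 .
\end{multline*}
Let $k_2\to0$ along a fixed direction, with $\hat V(\bk_1)\ne0$. We
get $q_2=q_1$ for every direction orthogonal to $\bk_1$, and so
$q(\bk_1)={\rm tr}B/d$. This holds on an open set, so $B^s$ is a
multiple of the identity, as it trivially is for $d=1$. We have shown
that every exact observable satisfies
\begin{equation}
C=0,\qquad B=\beta+R,\qquad\Phi_B=-2\beta V,
\label{eq:nec}
\end{equation}
with $\beta$ a scalar and $R$ antisymmetric.

It remains to bring in the trap. Under the conditions \eqref{eq:nec},
Eqs.~\eqref{eq:virial} give
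$\partial_t\langle O\rangle=2\beta E+\langle O'\rangle$ in both
dynamics, where
\[
O'=2\,\br\cdot Q\bp-\br\cdot Q'\br,\quad
Q'=2\beta\Omega^2+\tfrac12[R,\Omega^2].
\]
So $O'$ is exact too. Suppose first that $Q\neq0$. Then
Eq.~\eqref{eq:nec}, applied to $O'$, shows that $Q$ is scalar and that
$\br\cdot\nabla V=-2V$. The next exact observable $O''$ has the
nonzero position matrix $-4Q\Omega^2$, which must be scalar for the
same reason. The trap is therefore isotropic. If $Q=0$ but $Q'\neq0$,
we reach the same conclusions on $V$ and $\Omega$ by starting from
$O'$. In both cases Eq.~\eqref{eq:nec} gives
$\br\cdot R\nabla V=0$, so $O$ has the stated form. Finally, if
$Q=Q'=0$, the trace of $Q'$ gives $\beta=0$. Then $[R,\Omega^2]=0$ and
$\br\cdot R\nabla V=0$, so $O$ is a conserved angular momentum. This
completes the proof.\\

We next ask whether these differences build up over many oscillations.
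From now on all $\omega_j>0$. For any $\phi(0)\in{\cal G}$ and any
quadratic $O$, we have, uniformly in $g$,
\begin{equation}
|\Delta\langle O\rangle|\le c\,(gt)^2,\qquad 0\le gt\le\tau_0 .
\label{eq:bound}
\end{equation}
Indeed, second moments are bounded combinations of the second
derivatives of $\chi$ at $\zeta=0$. The two functions $S$ agree to
second order at the origin. The $\tau$ derivatives of
$\nabla^2\chi|_{\zeta=0}$ are thus given by one and the same bounded
bilinear functional of $\chi$. The two solutions differ by $O(\tau)$
in $\|\cdot\|_2$, and one integration gives Eq.~\eqref{eq:bound}. We
shall see that this order is attained by the low-energy modes.

Assume that the distinct values among the $\omega_j$ are rationally
independent. This includes isotropic traps, and cylindrical traps of
irrational aspect ratio. Put
\[
a_j=\sqrt{\omega_j}\,r_j+\frac{ip_j}{\sqrt{\omega_j}},\qquad
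N=\frac12\sum_j|a_j|^2 .
\]
The ideal ground state $\phi_0$ has density $\rho_0$ and Wigner
distribution $W_0=\pi^{-d}e^{-2N}$. Fix a frequency
$\nu=\omega_i+\omega_j$. Let ${\cal H}$ be the subspace of
$L^2(W_0\dd z)$ on which $u\circ\Lambda_t=e^{-i\nu t}u$, with scalar
product $(\cdot,\cdot)$. Let $P$ be the projector on the span of the
products $a_ia_j$ of frequency $\nu$. These describe the shape
oscillations: the monopolar, quadrupolar and scissors modes. Denoting
the long-time average by $\av_t$, define
$J:L^2(\rho_0\dd\br)\to{\cal H}$ and its adjoint by
\[
Jf=\av_t\big[e^{i\nu t}f(\bx_t)\big],\qquad
J^\dagger u=\frac1{\rho_0}\int W_0u\,\dd\bp .
\]
With $h_0=\av_t(V*\rho_0)(\bx_t)$ and the Poisson bracket
$\{r_i,p_j\}=\delta_{ij}$, we introduce
\begin{equation}
Ku=-i\{h_0,u\}+4J\big[V*(\rho_0J^\dagger u)\big].
\label{eq:K}
\end{equation}
This operator is self-adjoint on ${\cal H}$. Its first term generates
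a flow that commutes with $\Lambda_t$ and, as seen below, preserves
$W_0\dd z$. Its second term is symmetric, and it is bounded by
Eq.~\eqref{eq:V} because $\rho_0J^\dagger u\in L^1\cap L^2$.

Take $u=Pu$ with $\|u\|=1$. Then $W_0u$ is the Wigner transform of
$|\phi_0\rangle\langle v|$ for a two-quanta state $v$ of excitation
energy $\nu$. Prepare the condensate in the state
$\phi\propto\phi_0+\epsilon v$. We show that, uniformly for
$0\le gt\le\tau_0$,
\begin{equation}
\langle u^*\rangle=\epsilon\,e^{i\nu t}A(gt)+O(\epsilon^2)+o(1),
\label{eq:resp}
\end{equation}
where $o(1)$ refers to $g\to0$ at fixed $\epsilon$, and
\begin{equation}
A_{\rm TWE}=(u,e^{i\tau K}u),\quad
A_{\rm full}=(u,e^{i\tau PKP}u).
\label{eq:A}
\end{equation}

The proof uses time averaging, a standard tool for weakly nonlinear
trapped waves (see, e.g., Ref.~\cite{Ficek}). The operator
$\bar\cN=\av_t\cN_t$ also obeys Eq.~\eqref{eq:CK}. Let $\bar\chi$
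solve the averaged equation with the same initial data. The quantity
$\cN_t(\bar\chi(\tau),\bar\chi(\tau))$ is continuous in $\tau$ and in
the angles $\omega_jt$, in the norm $\|\cdot\|_2$. Uniform
approximation by trigonometric polynomials in these angles shows that
\[
{\cal E}=\int_0^\tau(\cN_{\tau'/g}-\bar\cN)(\bar\chi,\bar\chi)\,
\dd\tau'\longrightarrow0\quad(g\to0),
\]
uniformly in $\tau$. By Eq.~\eqref{eq:stab}, $\chi\to\bar\chi$ in a
norm that controls the second moments.

In phase space the averaged equation is
$\partial_\tau F=\{h[F],F\}$. Here $h[F]=\av_t(V*\rho_t)(\bx_t)$, and
$\rho_t$ is the density of $F\circ\Lambda_{-t}$. The bracket is that
of Poisson for the TWE and that of Moyal for the full equation. The
function $h_0=h[W_0]$ is invariant under $\Lambda_t$. By our
assumption on the frequencies, it is then invariant under a common
phase rotation of the $a_j$. Hence it commutes with $W_0$ for both
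brackets, and $W_0$ is stationary. The initial distribution is
$W_0[1+\epsilon(u+u^*)]+O(\epsilon^2)$. By Eq.~\eqref{eq:CK}, the
equation linearized about $W_0$ is solved by its exponential series
for $\tau\le\tau_0$, after decreasing $\tau_0$ if needed. By
Eq.~\eqref{eq:stab}, linearization costs $O(\epsilon^2)$.

For the TWE we use $h[W_0u]=J[V*(\rho_0J^\dagger u)]$, together with
$\{h,W_0\}=2W_0\{N,h\}=4iW_0h$ for $h\in{\cal H}$. The linearized
equation is then $\partial_\tau u=iKu$. The operator $K$ preserves
smooth functions with polynomially bounded derivatives, so the series
gives $A=\sum_n(i\tau)^n(u,K^nu)/n!$. Since it converges, the spectral
theorem identifies it with $A_{\rm TWE}$.

For the full equation we use operators. The quantization of $h_0$
commutes with the trap Hamiltonian, while that of $h[W_0u]$ lowers the
energy by $\nu$. The linearized generator therefore maps
$|\phi_0\rangle\langle v|$ to $|\phi_0\rangle\langle v'|$, with $v'$
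in the same energy level. This level contains only two-quanta states,
so the range of $P$ is invariant. Moreover, the Moyal and Poisson
brackets with a quadratic function coincide, so the two generators
have equal matrix elements within that range. The quantum generator is
thus $iPKP$, which proves Eqs.~\eqref{eq:resp} and \eqref{eq:A}.

Now let $u$ be a normal mode, $PKu=\kappa_Bu$. Its true frequency is
$\nu+g\kappa_B$ to first order. Closing the second-moment equations on
Gaussians amounts to replacing $K$ by $PKP$, which is why that closure
gives the right answer. The TWE itself gives
$A_{\rm TWE}=\int e^{i\kappa\tau}\dd\mu(\kappa)$, where $\mu$ is the
spectral measure of $K$ in the state $u$. Its mean and variance are
\begin{equation}
\int\kappa\,\dd\mu=\kappa_B,\qquad
\sigma^2=\|(K-\kappa_B)u\|^2 .
\label{eq:sigma}
\end{equation}
In Eq.~\eqref{eq:K}, both $\nabla h_0$ and the last term are bounded
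functions. So $Ku$ grows at most linearly in $z$, and cannot be a
nonzero multiple of the quadratic polynomial $u$. It follows that
\emph{the TWE line is always centered on the true frequency, but has a
spread $g\sigma>0$ whenever $\kappa_B\ne0$.} Its contrast falls as
$|A_{\rm TWE}|^2=1-\sigma^2\tau^2+O(\tau^4)$, whereas
$|A_{\rm full}|=1$. This also shows that the order of the bound
\eqref{eq:bound} is optimal.\\

We finally quantify the discrepancy for the breathing mode, with
$d=3$, $V=\delta(\br)$ and $\omega_j=1$. Here $\nu=2$ and
$u=w/\sqrt6$, where $w=\sum_ja_j^2$. This is a normal mode by
rotational symmetry. We prove that \emph{$\mu$ has an isolated atom at
a point $\kappa_*$, and that}
\begin{equation}
\kappa_B=\frac{(2\pi)^{-3/2}}{4},\quad
\sigma>0.64\,\kappa_B,\quad\kappa_*>1.23\,\kappa_B .
\label{eq:3D}
\end{equation}
The mechanism is an eigenvalue lying outside the band of orbital
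frequencies, as is known in stellar dynamics~\cite{Mathur}.

Write $w=2se^{i\theta}$. Then $s^2=N^2-L^2$, with $L=|\br\times\bp|$,
and $|\bx_t|^2=N+s\cos(2t-\theta)$. In terms of the modified Bessel
functions,
\begin{align}
h_0&=\pi^{-3/2}e^{-N}I_0(s),\nonumber\\
Je^{-\lambda r^2}&=-e^{i\theta}e^{-\lambda N}I_1(\lambda s).
\label{eq:bessel}
\end{align}
We restrict $K$ to rotation-invariant functions, which commute with
$L^2$. The first term of Eq.~\eqref{eq:K} is then the multiplication
by $2\partial_Nh_0$ at fixed $L$, so that
\begin{align*}
K&={\cal M}+4J\rho_0J^\dagger,\\
{\cal M}&=2\pi^{-3/2}e^{-N}\big[NI_1(s)/s-I_0(s)\big].
\end{align*}
We have $J^\dagger w=r^2-3/2$. Differentiating Eq.~\eqref{eq:bessel}
in $\lambda$ and using $(sI_1)'=sI_0$ gives
\[
J\rho_0J^\dagger w=\pi^{-3/2}e^{i\theta}e^{-N}
\big(sI_0-NI_1+\tfrac12I_1\big).
\]
The first two terms cancel against ${\cal M}w$ in $Kw$, which leaves
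\begin{equation}
Kw=-2J\rho_0 .
\label{eq:Kw}
\end{equation}
Hence $\kappa_B=-\frac13\int(r^2-\frac32)\rho_0^2\,\dd\br$, which is
the value in Eq.~\eqref{eq:3D}.

To locate the essential spectrum, we use Mehler's formula. It shows
that $J^\dagger J$ annihilates the Hermite polynomials of odd degree,
and multiplies those of degree $2j$ by
\[
\gamma_j=\av_t\big[\cos2t\,\cos^{2j}t\big]
=4^{-j}\binom{2j}{j-1},\qquad\gamma_0=0 .
\]
Since $\gamma_j\to0$, $J$ is compact. By Weyl's theorem, $K$ and
${\cal M}$ have the same essential spectrum. The function ${\cal M}$
is bounded below because $I_0(s)\le e^N$. For an upper bound, put
$\psi(s)=\ln[2I_1(s)/s]$. As the logarithm of the Laplace transform of
a semicircle law, $\psi$ is convex, and $\psi(0)=0$ gives
$\psi\le s\psi'$. Also $sI_0/I_1=2+s\psi'$. Maximizing over $N$ at
fixed $s$, we obtain
\begin{equation}
{\cal M}\le\pi^{-3/2}e^{\psi-s\psi'-3}\le\pi^{-3/2}e^{-3}
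<0.57\,\kappa_B .
\label{eq:band}
\end{equation}
Thus $K$ is bounded on this subspace, and its spectrum above
$0.57\,\kappa_B$ is discrete.

Let $m_n=\int(\kappa/\kappa_B)^n\dd\mu$, so that $m_1=1$. By
Eq.~\eqref{eq:Kw},
\[
\kappa_B^2m_2=\tfrac23\|J\rho_0\|^2,\qquad
\kappa_B^3m_3=\tfrac23(J\rho_0,KJ\rho_0).
\]
Define $D(y)=(1-y/4)^{-3/2}=\sum_nb_ny^n$, with all $b_n>0$. Gaussian
integration gives
\[
\|J\rho_0\|^2=(2\pi)^{-3}\av_t\big[\cos2t\,D(\cos^2t)\big],
\]
\begin{multline*}
\int\rho_0^2\,(J^\dagger J\rho_0)^2\dd\br=(2\pi)^{-9/2}\\
\times\av_{t,t'}\big[\cos2t\cos2t'\,D(\cos^2t+\cos^2t')\big].
\end{multline*}
The first formula yields
\[
m_2=\frac{32}3\sum_nb_n\gamma_n
>1+\frac5{16}+\frac{175}{2048}+\frac{735}{32768}>1.42,
\]
which proves the bound on $\sigma$.

For the contribution of ${\cal M}$ to $m_3$, the measure $W_0\dd z$
reduces to $8e^{-2N}s\,\dd s\,\dd N$ on $0\le s\le N$. We integrate
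over $N$, and then use the identity
\[
\int_0^\infty e^{-5s}sI_0I_1^2\,\dd s
=\frac13\int_0^\infty e^{-5s}(5s+2)I_1^3\,\dd s,
\]
which follows from $(sI_1)'=sI_0$ by an integration by parts. The
result is $(J\rho_0,{\cal M}J\rho_0)=-\frac2{75}\pi^{-9/2}Z$, with
$Z=8\int_0^\infty e^{-5s}(10s+7)I_1^3\,\dd s$. Altogether,
\begin{equation}
m_3=\frac{512}3\sum_{n\ge2}b_n\sum_{j}\binom nj\gamma_j\gamma_{n-j}
-\frac{2^{25/2}}{225}Z .
\label{eq:m3}
\end{equation}
The series has positive terms. Including the prefactor, those with
$n=2,\dots,8$ are at least $2.5$, $2.187$, $1.384$, $0.775$, $0.409$,
$0.210$ and $0.105$. The series therefore exceeds $7.57$.

To bound $Z$, write $[2I_1(s)/s]^3=\sum_nf_n(s/2)^{2n}/(2n)!$. The
numbers $f_n=1,3,24,285,4242,\dots$ are the even moments of a sum of
three independent semicircular variables on $[-2,2]$, so
$f_{n+1}\le36f_n$. Termwise integration gives
\[
Z=\sum_{n\ge0}\frac{f_n(2n+1)(2n+2)(2n+3)(4n+15)}{625\cdot100^n}.
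\]
The terms with $n\le4$ add up to less than $0.2256$, and the last of
them is below $0.00209$. From there on, the ratio of consecutive terms
is below $0.71$. Hence $Z<0.2308$, and Eq.~\eqref{eq:m3} gives
$m_3>7.57-5.95=1.62$.

Let $\kappa_*$ be the largest point of the support of $\mu$. Averaging
$\kappa$ with the weight $(\kappa+\kappa_B)^2\dd\mu$, we get
\[
\frac{\kappa_*}{\kappa_B}\ge\frac{m_3+2m_2+1}{m_2+3}
>\frac{2.62+2m_2}{3+m_2}>1.23 .
\]
By Eq.~\eqref{eq:band}, $\kappa_*$ is an isolated point of the
spectrum, so it carries a positive weight. This proves
Eq.~\eqref{eq:3D}.\\

In conclusion, within mean-field theory the scale-invariant breathing
motion is the only nontrivial evolution of second-order moments that
the TWE reproduces exactly in a static harmonic trap. This
classification and the short-time laws \eqref{eq:short} hold at every
coupling. They do not conflict with the Thomas-Fermi scaling law,
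which is a statement about a limit. In the dilute regime, the
variational frequencies found in Ref.~\cite{IG} survive the removal of
the Gaussian ansatz as the exact centroids of the classical lines.
The sharpness of the shifted lines, however, is due to the quantum
terms, which therefore matter at the same order as the interaction
shift itself. The response formula \eqref{eq:resp} has been proved for
$gt\le\tau_0$. This interval contains of order $1/g$ oscillations and
determines $\mu$ uniquely, since $A$ is analytic. We make no claim
about the nonlinear TWE at later times, or about its line shapes at
intermediate coupling.

\end{document}
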